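\documentclass[a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spr}{spr}
\newcommand{\eps}{\varepsilon}
\newcommand{\call}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Renormings with the BPBp-nu]{Renorming Banach spaces to have the Bishop-Phelps-Bollob\'as property for the numerical radius}
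\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a renorming theorem for the Bishop-Phelps-Bollob\'as property for the numerical radius (BPBp-nu) which goes beyond superreflexive spaces. If a separable real Banach space contains an infinite-dimensional complemented subspace of non-trivial type, then each of its equivalent norms can be approximated by norms with the BPBp-nu. The same holds whenever there are weakly $r$-summable sequences of vectors and of functionals, $r<\infty$, with $e_n^*(e_n)=1$. Neither reflexivity nor separability of the dual is required. A non-separable version shows that every real Banach space is isometric to a $1$-complemented subspace of a space with the BPBp-nu. The new norms also have the Bishop-Phelps-Bollob\'as-Zizler property with respect to every range space.
\end{abstract}


\maketitle

\section{Introduction}

\subsection{Preliminaries and notation}
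All Banach spaces in this paper are real and non-zero. We write $B_X$, $S_X$ and $X^*$ for the closed unit ball, the unit sphere and the dual of $X$. The space of bounded linear operators from $X$ to $Y$ is $\call(X,Y)$, or $\call(X)$ if $X=Y$, and $\phi\otimes y$ is the operator $x\mapsto\phi(x)y$. For $x\in S_X$ let $D(X,x)=\{f\in S_{X^*}\colon f(x)=1\}$, and let $\Pi(X)$ be the set of pairs $(x,f)$ with $x\in S_X$ and $f\in D(X,x)$. The \emph{numerical radius} of $T\in\call(X)$ and the \emph{numerical index} of $X$ are
\[
\nu(T)=\sup\{|f(Tx)|\colon (x,f)\in\Pi(X)\}\quad\text{and}\quad n(X)=\inf\{\nu(T)\colon \|T\|=1\}.
\]

Since the work of Lindenstrauss \cite{Lin63} it is known that norm attaining operators need not be dense. Renorming often restores the density. Partington showed in 1982 that every Banach space can be renormed so that they are dense whenever it is the range (see \cite{Par82}). Schachermayer introduced property $\alpha$ in 1983 to do the same for a large class of domains, which includes the separable ones (see \cite{Sch83}). The story for the numerical radius is parallel. Pay\'a found a space on which the numerical radius attaining operators are not dense (see \cite{Pay92}), and Acosta proved in 1993 that every real Banach space has an equivalent norm for which they are dense (see \cite{Aco93}).

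The quantitative version of this density is due to Guirao and Kozhushkina. It is modelled on the Bishop-Phelps-Bollob\'as property (BPBp) for operators of \cite{AAGM08}.

\begin{definition}[\cite{GK13}]
A Banach space $X$ has the \emph{Bishop-Phelps-Bollob\'as property for numerical radius} (\emph{BPBp-nu}) if to each $0<\eps<1$ there corresponds $\eta>0$ as follows. If $\nu(T)=1$, $(x,f)\in\Pi(X)$ and $|f(Tx)|>1-\eta$, then there are $S\in\call(X)$ and $(u,g)\in\Pi(X)$ with
\[
\nu(S)=|g(Su)|=1\quad\text{and}\quad\max\{\|S-T\|,\|u-x\|,\|g-f\|\}<\eps.
\]
\end{definition}

The known examples include $c_0$, the finite-dimensional spaces, the spaces $L_p(\mu)$ with $p<\infty$, $C(K)$ for metrizable $K$, and $\ell_\infty$ (see \cite{AGR14,GK13,KLM14,KLMM20,KLMR26}). The property is fragile. Every infinite-dimensional separable space has an equivalent norm that fails it (see \cite{KLM14}), and Kim, Lee, Mart\'{\i}n and Rold\'an \cite{KLMR26} showed that already $\ell_1\oplus_1c_0$ and $\ell_1\oplus_\infty c_0$ fail it. Their approach rests on the following strengthening of the BPBp.

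\begin{definition}[see \cite{KLMR26}]
A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as-Zizler property} (\emph{BPBZp}) if to each $\eps>0$ there corresponds $\eta>0$ as follows. If $T\in S_{\call(X,Y)}$, $x\in S_X$, $y^*\in S_{Y^*}$ and $|y^*(Tx)|>1-\eta$, then there are $S\in S_{\call(X,Y)}$, $u\in S_X$ and $z^*\in S_{Y^*}$ with
\[
|z^*(Su)|=1\quad\text{and}\quad\max\{\|S-T\|,\|u-x\|,\|z^*-y^*\|\}<\eps.
\]
\end{definition}

It is natural to ask whether Acosta's theorem has a Bollob\'as version, that is, which spaces can be renormed to have the BPBp-nu. To our knowledge, the only general answer so far concerns superreflexive spaces. Indeed, a uniformly convex and uniformly smooth space with positive numerical index has the BPBp-nu (see \cite{KLM14}), and every superreflexive space has such a norm, by the results of \cite{FMP03} and the density of the uniformly convex and uniformly smooth norms. We give a positive answer for the following much larger class.

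\begin{definition}
A \emph{summable system} in $X$ is a family $(e_n,e_n^*)_{n\in\Gamma}$ in $X\times X^*$, indexed by an infinite set $\Gamma$ of cardinality at least the density character of $X$, such that $e_n^*(e_n)=1$ for all $n$ and, for some $1\leq r<\infty$,
\[
\sum_{n\in\Gamma}|f(e_n)|^r<\infty\quad\text{and}\quad\sum_{n\in\Gamma}|e_n^*(x)|^r<\infty\qquad(f\in X^*,\ x\in X).
\]
\end{definition}

For a separable space, having a summable system is a quantitative form of failing the Dunford-Pettis property. Biorthogonality is not required.

We shall use two classical results. The first is the Bishop-Phelps-Bollob\'as theorem (see \cite[Corollary~2.4]{CKMMR14}): if $0<\eps<2$, $z\in B_X$, $h\in B_{X^*}$ and $h(z)>1-\eps^2/2$, then some pair in $\Pi(X)$ is within $\eps$ of $(z,h)$ in both coordinates. It implies at once that
\begin{equation}\label{eq:bpb}
|h(Tz)|\leq\nu(T)+3\|T\|\sqrt{1-h(z)}\qquad(T\in\call(X),\ z\in B_X,\ h\in B_{X^*}).
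\end{equation}
The second is the Br{\o}ndsted-Rockafellar theorem, applied to a support function.

\begin{theorem}[{see \cite[Theorem~3.17]{Phe93}}]\label{thm:BR}
Let $G\subset Y^*$ be convex and weak$^*$ compact, and let $s>0$. Suppose that $y\in Y$ and $g\in G$ satisfy $g(y)\geq\max_{h\in G}h(y)-s^4$. Then there are $y'\in Y$ and $g'\in G$ such that
\[
g'(y')=\max_{h\in G}h(y'),\quad\|y'-y\|\leq s^3\quad\text{and}\quad\|g'-g\|\leq s.
\]
\end{theorem}

\subsection{Outline of the paper}
In Section~\ref{sec:corners} we introduce \emph{corners}, which are points where the unit ball is a cone up to an error of high order. Property (c) asks for many corners near each point of the sphere, and may be seen as a local and approximate form of Schachermayer's property $\alpha$. We show that it implies the BPBp-nu for $X$ and the BPBZp for every pair $(X,Y)$. The proofs use successive rank-one perturbations, in the tradition of \cite{Lin63}. No rotundity of the dual ball is needed, and this is why non-Asplund spaces can be treated.

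Section~\ref{sec:renorming} contains the main result, Theorem~\ref{thm:main}: a space with a summable system has, for each $\eps>0$, a $(1+\eps)$-equivalent norm with property (c). As in \cite{Sch83}, we create corners by pushing points in new directions. Here, however, averages of corners have to be pushed again, through arbitrarily many generations, and the main difficulty is to keep the total displacement small. We do so with an estimate on random walks, Lemma~\ref{lem:chain}, whose proof is inspired by the entropy method (see \cite{KV83}).

In Section~\ref{sec:examples} we deduce that the theorem applies to every separable space with an infinite-dimensional complemented subspace of non-trivial type (Corollary~\ref{cor:type}), and that every Banach space is $1$-complemented in a space with the BPBp-nu (Corollary~\ref{cor:complemented}). We do not settle the renorming problem for all Banach spaces, nor for complex scalars. The remaining cases are stated at the end of that section.

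\section{Corners and a sufficient condition for the BPBp-nu}\label{sec:corners}

Our goal in this section is to isolate a geometric condition on the unit ball which yields both the BPBp-nu and the BPBZp.

\begin{definition}
Let $0<s_0\leq1/10$. A point $u\in S_X$ is an \emph{$s_0$-corner} if there is $\phi\in D(X,u)$ such that, for every $0<s\leq s_0$,
\[
B_X\subset\conv\bigl(\{u,-u\}\cup C_s\bigr)+s^{10}B_X,\quad\text{where}\quad C_s=\{z\in B_X\colon|\phi(z)|\leq1-s\}.
\]
\end{definition}

Thus every $z\in B_X$ can be written as
\begin{equation}\label{eq:dec}
z=au+bz'+z'',\qquad b\geq0,\quad|a|+b=1,\quad z'\in C_s,\quad\|z''\|\leq s^{10}.
\end{equation}
Consequently, every operator $T$ defined on $X$, and in particular every functional, satisfies
\begin{equation}\label{eq:dual}
(1-s^{10})\|T\|\leq\max\Bigl\{\|Tu\|,\ \sup_{z\in C_s}\|Tz\|\Bigr\}.
\end{equation}

\begin{definition}
A Banach space $X$ has \emph{property (c)} if for every $\eps>0$ there is $0<s\leq\min\{\eps,1/10\}$ with the following property. For every $x\in S_X$ there is a convex combination $\sum m_iz_i$ of points of $B_X$ such that
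\begin{enumerate}
\item[(i)] $\|x-\sum m_iz_i\|\leq s^{10}$,
\item[(ii)] the indices $i$ for which $z_i$ is an $s$-corner and $\|z_i-x\|<\eps$ have total weight at least $1/2$.
\end{enumerate}
\end{definition}

We first show that a functional which almost norms a corner is close to one which norms it.

\begin{lemma}\label{lem:face}
Let $u$ be an $s_0$-corner and $0\leq t\leq s_0$. If $h\in B_{X^*}$ and $h(u)\geq1-t^2$, then $\dist(h,D(X,u))\leq6t$.
\end{lemma}

\begin{proof}
We may assume that $t>0$. The functional $h'=(1-t)h+t\phi\in B_{X^*}$ satisfies $h'(u)\geq1-t^2$, and $|h'|\leq1-t^2$ on $C_t$. By \eqref{eq:dual}, $h_1=h'/\|h'\|$ satisfies $h_1(u)\geq1-t^{10}\geq1-(t/2)^2$. Moreover, $\|h_1-h\|\leq t^2+2t\leq3t$. Repeating this with $t/2,t/4,\dots$ gives a Cauchy sequence whose limit is in $D(X,u)$ and within $6t$ of $h$.
\end{proof}

Next, an operator which almost attains its numerical radius at a corner can be corrected without moving the corner.

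\begin{proposition}\label{prop:corner}
Let $u$ be an $s_0$-corner, $T\in\call(X)$, $L\geq\|T\|+1$ and $0<s\leq\min\{s_0,1/(256L)\}$. If $f\in D(X,u)$ satisfies $f(Tu)\geq\nu(T)-s^4$, then there are $S\in\call(X)$ and $g\in D(X,u)$ such that
\[
g(Su)=\nu(S),\quad\|S-T\|\leq4s\quad\text{and}\quad\|g-f\|\leq2s.
\]
\end{proposition}

\begin{proof}
Using only $\|T\|\leq L$ in place of $\|T\|+1\leq L$, we shall find $T'\in\call(X)$ and $f'\in D(X,u)$ with
\[
f'(T'u)\geq\nu(T')-(s/2)^4,\quad\|T'-T\|\leq2s\quad\text{and}\quad\|f'-f\|\leq s.
\]
This step can then be repeated with $s/2,s/4,\dots$, since all the operators obtained have norm at most $\|T\|+4s\leq L$. The limits are the desired $S$ and $g$.

Theorem~\ref{thm:BR} with $G=D(X,u)$ gives $y'\in X$ and $f'\in D(X,u)$ such that $\|y'-Tu\|\leq s^3$, $\|f'-f\|\leq s$, and $f'$ maximizes $h\mapsto h(y')$ on $D(X,u)$. Define
\[
T'=T+\phi\otimes(y'-Tu+su)\quad\text{and}\quad m=f'(T'u).
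\]
Then $\|T'-T\|\leq s+s^3\leq2s$, $\|T'\|\leq2L$ and $T'u=y'+su$. Since $f'(y')\geq f(y')$ and $s\leq1/3$, we have
\begin{equation}\label{eq:m}
m\geq\nu(T)+s-2s^3\geq\nu(T)+(1-s)(s+s^3).
\end{equation}
For $h\in D(X,u)$ we have $-\nu(T)-s^3+s\leq h(T'u)\leq m$, and so $|h(T'u)|\leq m$.

Now let $(z,h)\in\Pi(X)$ and write $z$ as in \eqref{eq:dec}. Changing the signs of $z$ and $h$ if necessary, we may assume that $a\geq0$. From $h(z)=1$ we get
\[
a\bigl(1-h(u)\bigr)+b\bigl(1-h(z')\bigr)\leq s^{10}.
\]
Put $t=\sqrt{1-h(u)}$, so that $at\leq s^5$. If $t\leq s_0$, then Lemma~\ref{lem:face} gives $|h(T'u)|\leq m+12Lt$. If $t>s_0$, then $a\leq s^8$. In both cases,
\[
a|h(T'u)|\leq am+12Ls^5.
\]
On the other hand, since $z'\in C_s$, \eqref{eq:bpb} and \eqref{eq:m} give
\[
b|h(T'z')|\leq b\Bigl(\nu(T)+3L\sqrt{1-h(z')}+(1-s)(s+s^3)\Bigr)\leq bm+3Ls^5.
\]
Finally, $|h(T'z'')|\leq2Ls^{10}\leq Ls^5$. Adding up, we obtain $\nu(T')\leq m+16Ls^5\leq m+(s/2)^4$.
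\end{proof}

\begin{theorem}\label{thm:nu}
If $X$ has property (c), then $n(X)>0$ and $X$ has the BPBp-nu.
\end{theorem}

\begin{proof}
We begin with the numerical index. Take $s$ from property (c) for $\eps=1/10$, and let $\|T\|=1$. There are an $s$-corner $u$, with functional $\phi$, and $g\in S_{X^*}$ such that $g(Tu)>1/2$. The functional $h=\phi+\frac s2\bigl(g-g(u)\phi\bigr)$ satisfies $h(u)=1$, and $|h|\leq1$ on $C_s$. Hence $(1-s^{10})h\in B_{X^*}$ by \eqref{eq:dual}, and \eqref{eq:bpb} gives $|h(Tu)|\leq2\nu(T)+6s^5$. Therefore,
\[
\frac s4\leq\frac s2\,g(Tu)\leq|h(Tu)|+2|\phi(Tu)|\leq4\nu(T)+6s^5,
\]
and so $n(X)\geq s/20$.

Now put $L=1+1/n(X)$. Given $0<\eps<1$, take $s$ from property (c) for $\eps/(256L)$. We show that $\eta=s^5$ works. Let $\nu(T)=1$, $(x,f)\in\Pi(X)$ and $|f(Tx)|>1-s^5$. Then $\|T\|+1\leq L$, and replacing $T$ by $-T$ we may assume that $f(Tx)>0$. For $z\in B_X$ define
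\[
\Delta(z)=1+4L\sqrt{1-f(z)}-f(Tz).
\]
By \eqref{eq:bpb}, $\Delta(z)\geq L\sqrt{1-f(z)}\geq0$. Let $\sum m_iz_i$ be the convex combination that property (c) associates with $x$. By the concavity of the square root,
\[
\sum m_i\Delta(z_i)\leq4Ls^5+s^5+Ls^{10}\leq6Ls^5.
\]
Hence there is an $s$-corner $u$ with $\|u-x\|<\eps$ and $\Delta(u)\leq12Ls^5$. This gives
\[
\sqrt{1-f(u)}\leq12s^5\leq s\quad\text{and}\quad f(Tu)\geq1-12Ls^5.
\]
Lemma~\ref{lem:face} provides $f_0\in D(X,u)$ with $\|f_0-f\|\leq72s^5$, so that
\[
f_0(Tu)\geq1-84Ls^5\geq\nu(T)-s^4.
\]
By Proposition~\ref{prop:corner}, there are $S_0\in\call(X)$ and $g\in D(X,u)$ with $g(S_0u)=\nu(S_0)$, $\|S_0-T\|\leq4s$ and $\|g-f\|\leq2s+72s^5<\eps$. As $|\nu(S_0)-1|\leq4s$, the operator $S=S_0/\nu(S_0)$ satisfies $\nu(S)=g(Su)=1$ and
\[
\|S-T\|\leq\frac{4s+4s\|T\|}{1-4s}\leq5Ls<\eps.\qedhere
\]
\end{proof}

A simpler version of the same argument gives the Zizler-type property.

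\begin{theorem}\label{thm:Z}
If $X$ has property (c), then $(X,Y)$ has the BPBZp for every Banach space $Y$.
\end{theorem}

\begin{proof}
Given $0<\eps<1$, take $s$ from property (c) for $\eps/20$. Let $\|T\|=1$, $x\in S_X$ and $y^*\in S_{Y^*}$ satisfy $|y^*(Tx)|>1-s^5$. We may assume that $y^*(Tx)>0$. The convex combination associated with $x$ satisfies $\sum m_i\bigl(1-y^*(Tz_i)\bigr)\leq2s^5$. So there is an $s$-corner $u$ with $\|u-x\|<\eps$ and $y^*(Tu)\geq1-4s^5\geq\|T\|-s^4$.

The next step uses only this last inequality and $1/2\leq\|T\|\leq2$. Theorem~\ref{thm:BR} with $G=B_{Y^*}$ gives $y'\neq0$ and $y_1^*\in S_{Y^*}$ such that $y_1^*(y')=\|y'\|$, $\|y'-Tu\|\leq s^3$ and $\|y_1^*-y^*\|\leq s$. Put
\[
T'=T+\phi\otimes\Bigl(y'-Tu+s\frac{y'}{\|y'\|}\Bigr),\qquad m=y_1^*(T'u)=\|T'u\|=\|y'\|+s.
\]
Then $\|T'-T\|\leq2s$ and $m\geq\|T\|+s-2s^3$. For $z\in C_s$ we have $\|T'z\|\leq\|T\|+(1-s)(s+s^3)\leq m$. Hence \eqref{eq:dual} gives $\|T'\|\leq m+3s^{10}\leq m+(s/2)^4$.

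Repeating the step with $s/2,s/4,\dots$, we get in the limit $S_0$ and $z^*\in S_{Y^*}$ with $z^*(S_0u)=\|S_0\|$, $\|S_0-T\|\leq4s$ and $\|z^*-y^*\|\leq2s$. The operator $S=S_0/\|S_0\|$ satisfies $\|S-T\|\leq8s<\eps$.
\end{proof}

\section{The renorming theorem}\label{sec:renorming}

This section is devoted to the main result of the paper.

\begin{theorem}\label{thm:main}
Let $X$ be a real Banach space with a summable system $(e_n,e_n^*)_{n\in\Gamma}$, and let $0<\eps<1$. Then there is a norm $\tn{\cdot}$ on $X$ with
\[
(1-\eps)\|x\|\leq\tn{x}\leq(1+\eps)\|x\|\qquad(x\in X)
\]
such that $\widetilde X=(X,\tn{\cdot})$ has property (c). In particular, $\widetilde X$ has the BPBp-nu, and $(\widetilde X,Y)$ has the BPBZp for every Banach space $Y$.

Moreover, let $P$ be a norm-one projection on $X$ with $Pe_n=0$ and $e_n^*\circ P=0$ for all $n$. Then the two norms agree on $P(X)$, and $P$ has norm one on $\widetilde X$.
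\end{theorem}

We fix some notation for the rest of the section. Let $\kappa$ be the cardinality of $\Gamma$. We may assume that the exponent $r$ of the system is at least $2$, and we let $p>1$ be its conjugate exponent. By the closed graph theorem, $x\mapsto(e_n^*(x))$ and $f\mapsto(f(e_n))$ are bounded operators into $\ell_r(\Gamma)$. Choose $\tau>0$ so small that the norm
\[
|x|=\Bigl(\|x\|^r+\tau\sum_{n\in\Gamma}|e_n^*(x)|^r\Bigr)^{1/r}
\]
satisfies $|x|\leq(1+\eps)\|x\|$, and let $K$ be its unit ball. Fix $M\geq1$ such that
\begin{equation}\label{eq:M}
\Bigl|\sum a_ne_n\Bigr|\leq M\|(a_n)\|_p\quad\text{and}\quad|e_n^*(x)|\leq M|x|
\end{equation}
for all finitely supported $(a_n)$, all $n$ and all $x$. We shall often use that a union of fewer than $\kappa$ finite sets has fewer than $\kappa$ elements. When $\kappa=\aleph_0$, ``fewer than $\kappa$'' just means ``finitely many''.

The proof needs two lemmas. The first one produces a single vertex.

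\begin{lemma}\label{lem:push}
For every $0<\sigma\leq1$ there is $0<\gamma(\sigma)<1$ with the following property. Let $F\subset X$ be a symmetric set with fewer than $\kappa$ elements, and let $x\in X$ and $f\in X^*$ satisfy $|f|\leq1$ on $K\cup F$ and $f(x)\geq1-\gamma(\sigma)$. Then, for all but fewer than $\kappa$ indices $n$, there is $\phi\in X^*$ such that
\[
\phi(x+\sigma e_n)=1\quad\text{and}\quad|\phi|\leq1-\gamma(\sigma)\ \text{ on }K\cup F.
\]
\end{lemma}

\begin{proof}
By Clarkson's inequality in $\ell_r(\Gamma)$, all $z,z'\in K$ satisfy
\[
\Bigl|\frac{z+z'}2\Bigr|^r\leq1-\tau\sum_{n\in\Gamma}\Bigl|e_n^*\Bigl(\frac{z-z'}2\Bigr)\Bigr|^r.
\]
So there is $0<\beta<1$, depending only on $\sigma$, such that $\sup_n|e_n^*(z-z')|\leq\sigma/8$ whenever $z,z'\in K$ and $|z+z'|>2(1-\beta)$. Put $t=\beta/M$ and $\gamma(\sigma)=\sigma t/8$.

The choice of $\beta$ applies to any two points of the (possibly empty) set $V=\{z\in K\colon f(z)>1-\beta\}$. Hence $|e_n^*|\leq\sigma/4$ on $V$ for all but finitely many $n$. It follows that all but fewer than $\kappa$ indices $n$ satisfy
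\[
|e_n^*|\leq\frac\sigma4\ \text{ on }V\cup F\quad\text{and}\quad|\sigma f(e_n)+te_n^*(x)|\leq\frac{\sigma t}8.
\]
For such $n$ let $\psi=f+te_n^*$. Then $\psi\leq1+\sigma t/4$ on $V\cup F$, and $\psi\leq1-\beta+tM=1$ on $K\setminus V$. By symmetry, $|\psi|\leq1+\sigma t/4$ on $K\cup F$. On the other hand, $\psi(x+\sigma e_n)\geq1+\sigma t/2$. Since $\sigma t\leq1$, the functional $\phi=\psi/\psi(x+\sigma e_n)$ satisfies $|\phi|\leq1-\sigma t/6$ on $K\cup F$.
\end{proof}

The second lemma will control the displacement accumulated over all generations. Consider a set of \emph{nodes}, some of which are called \emph{terminal}. Each non-terminal node $u$ carries a finitely supported probability $\mu_u$ on the nodes. The \emph{walk} jumps from $u$ to $v$ with probability $\mu_u(v)$ and stops at the terminal nodes. Assume that it has no infinite trajectory. Then only finitely many nodes can be reached from a given one, and no node is visited twice. Let $w_a(u)$ be the probability that the walk started at $u$ visits $a$, so that $w_a(a)=1$. Let $\pi_u$ be the distribution of the terminal node where it stops.

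\begin{lemma}\label{lem:chain}
There is $A_p\geq1$, depending only on $p$, with the following property. Suppose that $\delta>0$ and
\[
\sum_v\mu_u(v)\,\|\pi_v-\pi_u\|_1\geq\delta\quad\text{for every non-terminal }u.
\]
Then:
\begin{enumerate}
\item $w_a(u)\leq1-\delta/4$ whenever $u$ is non-terminal and $a\neq u$.
\item For every $u$, the family $(w_a(u))$, indexed by the non-terminal nodes $a$, has $\ell_p$-norm at most $A_p\delta^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\E_u$ for the average over $v$ with respect to $\mu_u$. Note that $\pi_u=\E_u\pi_v$ for non-terminal $u$.

(1) The Markov property gives $\pi_v\geq w_a(v)\pi_a$, and so $\|\pi_v-\pi_a\|_1\leq2(1-w_a(v))$. Since $w_a(u)=\E_uw_a(v)$, we get
\[
\delta\leq\E_u\|\pi_v-\pi_u\|_1\leq2\,\E_u\|\pi_v-\pi_a\|_1\leq4(1-w_a(u)).
\]

(2) Fix $0<\alpha\leq1/2$ with $p(1-\alpha)>1$. Let $I$ be a set of $N$ non-terminal nodes, and let $\lambda=\frac1N\sum_{a\in I}\pi_a$. For a probability $\pi$ on the terminal nodes put
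\[
H(\pi)=\sum_t\lambda(t)^\alpha\pi(t)^{1-\alpha}.
\]
By H\"older's inequality, $0\leq H\leq1$. For non-terminal $a$ define
\[
d(a)=H(\pi_a)-\E_aH(\pi_v)=\sum_t\lambda(t)^\alpha\bigl(\pi_a(t)^{1-\alpha}-\E_a\pi_v(t)^{1-\alpha}\bigr).
\]
Each term of the last sum is non-negative, by concavity. Telescoping along the walk gives
\begin{equation}\label{eq:tel}
\sum_{a\text{ non-terminal}}w_a(u)\,d(a)\leq H(\pi_u)\leq1.
\end{equation}

For $b,c\geq0$, the inequality between the weighted arithmetic and geometric means gives $b^\alpha c^{1-\alpha}\leq2\alpha\sqrt{bc}+(1-2\alpha)c$. Equivalently,
\[
\alpha b+(1-\alpha)c-b^\alpha c^{1-\alpha}\geq\alpha\bigl(\sqrt b-\sqrt c\bigr)^2.
\]
If $a\in I$, then $\lambda\geq\pi_a/N$. Using the last inequality, and then the Cauchy-Schwarz inequality, we obtain
\begin{align*}
N^\alpha d(a)&\geq\E_a\Bigl(1-\sum_t\pi_a(t)^\alpha\pi_v(t)^{1-\alpha}\Bigr)
\geq\alpha\,\E_a\sum_t\Bigl(\sqrt{\pi_a(t)}-\sqrt{\pi_v(t)}\Bigr)^2\\
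&\geq\frac\alpha4\,\E_a\|\pi_a-\pi_v\|_1^2\geq\frac{\alpha\delta^2}4.
\end{align*}
By \eqref{eq:tel}, $\sum_{a\in I}w_a(u)\leq4N^\alpha/(\alpha\delta^2)$. As $I$ is arbitrary, the $N$-th largest of the numbers $w_a(u)$ is at most $4N^{\alpha-1}/(\alpha\delta^2)$. The sequence $(N^{\alpha-1})$ is in $\ell_p$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta_0=1$ and $\delta_1=\eps/4$. For $k\geq1$ define recursively
\[
\sigma_k=\frac{\delta_k^{33}}{MA_p},\qquad\gamma_k=\gamma(\sigma_k),\qquad\delta_{k+1}=\min\Bigl\{\frac{\delta_k^2}4,\frac{\gamma_k}2\Bigr\}.
\]
Thus $\delta_{k+1}\leq\delta_k^2/4$ for every $k\geq0$.

\smallskip
\noindent\emph{Step 1: construction of the nodes.}
Our nodes will be labelled vectors of $X$, so different nodes may be equal as vectors. Each node $u$ will have a \emph{rank} $k(u)\geq0$ and an \emph{opposite} node $-u$ of the same rank. The nodes of rank $0$ are called \emph{roots}. To define them, take a dense subset of $K$ with at most $\kappa$ elements. For each of its points $z$ take two roots equal to $z$, called \emph{twins}, and their two opposites, which are also twins.

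The other nodes are created in stages $\xi<\kappa$. At each stage we create at most one opposite pair, with labels $(\xi,+)$ and $(\xi,-)$. A node $u$ of rank $k\geq1$ comes with a functional $\phi_u$ and with a finitely supported probability $\mu_u$ on earlier nodes of rank at most $k$. These probabilities define a walk, which has no infinite trajectory and stops at the roots. Along it the rank does not increase. We define $w_a(u)$ as above.

For $k\geq1$, let $\pi_v^k$ be the distribution of the first node of rank less than $k$ that is visited by the walk started at $v$. For a finitely supported probability $\mu$ on the nodes, let $\overline\mu\in X$ be its barycenter, and put
\[
\pi_\mu^k=\sum_v\mu(v)\pi_v^k,\qquad\spr_k(\mu)=\sum_v\mu(v)\,\|\pi_v^k-\pi_\mu^k\|_1.
\]
None of these quantities changes when later nodes are created. We shall maintain that, for every node $a$ which is not a root,
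\begin{equation}\label{eq:inv}
\phi_a(a)=1\quad\text{and}\quad\phi_a(u)<1-\frac{\gamma_{k(a)}}2\bigl(1-w_a(u)\bigr)\ \text{ for all nodes }u\neq a.
\end{equation}

A \emph{task} is a pair $(k,\mu)$, where $k\geq1$ and $\mu$ is a finitely supported probability, with rational values, on the set of all possible labels. There are $\kappa$ tasks. Assign one task to each stage, so that every task is assigned to $\kappa$ stages. Then every task occurs infinitely often after any given stage. The task $(k,\mu)$ is \emph{admissible} at the stage $\xi$ if
\begin{enumerate}
\item[(a)] each label in the support of $\mu$ belongs to an existing node of rank at most $k$,
\item[(b)] $\spr_k(\mu)\geq\delta_k$,
\item[(c)] there is $f\in X^*$ with $f(\overline\mu)\geq1-\gamma_k$ and $|f|\leq1$ on all existing nodes.
\end{enumerate}
If the task of the stage $\xi$ is not admissible, we do nothing.

Suppose that it is admissible. Let $F$ be the set of existing nodes which are not roots. It has fewer than $\kappa$ elements. By (b), $\mu$ is not a point mass. So, averaging \eqref{eq:inv}, we get for every $a\in F$ that
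\[
\phi_a(\overline\mu)<1-\frac{\gamma_{k(a)}}2\Bigl(1-\sum_v\mu(v)w_a(v)\Bigr).
\]
For each $a\in F$, this strict inequality remains true with $\overline\mu+\sigma_ke_n$ in place of $\overline\mu$ for all but finitely many $n$. The roots are dense in $K$, so (c) allows us to apply Lemma~\ref{lem:push} with $x=\overline\mu$ and $\sigma=\sigma_k$. Hence we can choose an index $n$, not used at an earlier stage, for which all these inequalities remain true and the lemma provides a functional $\phi$. Create the node
\[
u=\overline\mu+\sigma_ke_n,\quad\text{with}\quad k(u)=k,\quad\mu_u=\mu,\quad\phi_u=\phi.
\]
Create also its opposite $-u$, with $\phi_{-u}=-\phi$ and with $\mu_{-u}$ the image of $\mu$ under $v\mapsto-v$.

Condition \eqref{eq:inv} is preserved. For $a\in F$ and the new node $u$, it holds by the choice of $n$, because $w_a(u)=\sum_v\mu(v)w_a(v)$. For $a=u$, every other existing node $v$, including $-u$, has $w_u(v)=0$ and $\phi_u(v)\leq1-\gamma_k$. The cases involving $-u$ follow by symmetry. This completes the construction.

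\smallskip
\noindent\emph{Step 2: the new norm.}
Fix $k\geq1$. Consider the walk on the nodes of rank at most $k$, and declare terminal those of rank less than $k$. By (b) and symmetry, Lemma~\ref{lem:chain} applies to it with $\delta=\delta_k$. Each node $a$ of rank $k$ has the form $a=\overline{\mu_a}+\theta_a\sigma_ke_{n(a)}$ with $\theta_a=\pm1$. By induction on the stage of creation, every node $v$ of rank at most $k$ satisfies
\[
v=\overline{\pi_v^k}+\sigma_k\sum_{k(a)=k}w_a(v)\,\theta_ae_{n(a)}.
\]
An index $n$ is used by only one opposite pair, and with opposite signs. Therefore \eqref{eq:M} and Lemma~\ref{lem:chain}(2) give
\begin{equation}\label{eq:drift}
\bigl|v-\overline{\pi_v^k}\bigr|\leq MA_p\sigma_k\delta_k^{-2}=\delta_k^{31}.
\end{equation}

Let $B$ be the closed convex hull of all the nodes. Apply \eqref{eq:drift} repeatedly, and note that $\sum_{i>j}\delta_i^{31}\leq\delta_{j+1}^{30}/2$. We obtain, for the norm $|\cdot|$,
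\begin{equation}\label{eq:skel}
\dist\bigl(z,\conv\{v\colon k(v)\leq j\}\bigr)\leq\tfrac12\delta_{j+1}^{30}\qquad(z\in B,\ j\geq0).
\end{equation}
In particular, $K\subset B\subset(1+\delta_1)K$. Hence $B$ is the unit ball of a norm $\tn{\cdot}\leq|\cdot|$ which satisfies the inequalities in the statement.

Let $P$ be a projection as in the statement. Since $Pe_n=0$, an induction shows that $P$ maps every node into $B_X\cap P(X)$. Since $|\cdot|=\|\cdot\|$ on $P(X)$, we get
\[
P(B)\subset B_X\cap P(X)\subset K\subset B.
\]
This proves the last assertion of the theorem.

\smallskip
\noindent\emph{Step 3: every node $a$ with $1\leq k(a)\leq k$ is a $\delta_{k+1}^3$-corner of $\widetilde X$.}
We claim that, for every $j\geq0$,
\begin{equation}\label{eq:avoid}
1-w_a(u)\geq\delta_j^2\quad\text{for all nodes }u\neq a\text{ of rank at most }j.
\end{equation}
This is clear for $j=0$. Assume it for $j-1$, and let $u\neq a$ have rank $j$. If $k(a)>j$, then $w_a(u)=0$. If $k(a)=j$, then Lemma~\ref{lem:chain}(1) gives $1-w_a(u)\geq\delta_j/4\geq\delta_j^2$. If $k(a)<j$, the same lemma shows that, with probability at least $\delta_j/4$, the first node of rank less than $j$ visited from $u$ is different from $a$. From that node, the walk avoids $a$ with probability at least $\delta_{j-1}^2$. So $1-w_a(u)\geq\delta_j\delta_{j-1}^2/4\geq\delta_j^2$, and the claim is proved.

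By \eqref{eq:inv} and symmetry, $\phi_a\in D(\widetilde X,a)$. If $j>k$, then $\delta_j\leq\gamma_{k(a)}/2$. So \eqref{eq:inv} and \eqref{eq:avoid} give
\[
|\phi_a(u)|\leq1-\delta_j^3\quad\text{for all nodes }u\neq\pm a\text{ of rank at most }j.
\]
Given $0<s\leq\delta_{k+1}^3$, choose $j>k$ with $\delta_{j+1}^3<s\leq\delta_j^3$. All nodes of rank at most $j$ other than $\pm a$ lie in $C_s=\{z\in B\colon|\phi_a(z)|\leq1-s\}$. Since $\delta_{j+1}^{30}<s^{10}$, \eqref{eq:skel} yields $B\subset\conv(\{a,-a\}\cup C_s)+s^{10}B$, as required.

\smallskip
\noindent\emph{Step 4: $\widetilde X$ has property (c).}
Given $\eps'>0$, choose $k\geq1$ with $5\delta_k<\eps'$, and put $s=\delta_{k+1}^3$. Let $\tn{x}=1$. By \eqref{eq:skel}, there is a finitely supported probability $\mu$ on the nodes of rank at most $k$, with rational values, such that $\tn{x-\overline\mu}<s^{10}$. We may assume that $\mu$ gives equal mass to twins. We distinguish two cases.

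Suppose first that $\spr_k(\mu)\geq\delta_k$. Any $f\in D(\widetilde X,x)$ satisfies $|f|\leq1$ on all nodes and $f(\overline\mu)>1-s^{10}\geq1-\gamma_k$. So the task $(k,\mu)$ is admissible whenever it occurs after the creation of the nodes in its support. Hence there are infinitely many nodes $\overline\mu+\sigma_ke_{n_i}$ of rank $k$, with distinct indices $n_i$. They are $s$-corners by Step~3, and their distance to $x$ is at most $M\sigma_k+s^{10}<\eps'$. By \eqref{eq:M}, the average of $N$ of them is within $M\sigma_kN^{1/p-1}$ of $\overline\mu$. For large $N$ this average is within $s^{10}$ of $x$, and it is the required convex combination.

Suppose now that $\spr_k(\mu)<\delta_k$. We show that $\mu$ itself works. If $v$ and $v'$ are twins, then $\|\pi_v^k-\pi_{v'}^k\|_1=2$. So the total mass of the roots is at most $\spr_k(\mu)<1/4$. The nodes $v$ with $\|\pi_v^k-\pi_\mu^k\|_1\geq4\delta_k$ also have mass less than $1/4$. The remaining nodes of the support have mass at least $1/2$, and they are $s$-corners by Step~3. By \eqref{eq:drift}, each of them satisfies
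\[
\tn{v-x}\leq\|\pi_v^k-\pi_\mu^k\|_1+2\delta_k^{31}+s^{10}\leq5\delta_k<\eps'.
\]

Thus $\widetilde X$ has property (c), and Theorems~\ref{thm:nu} and~\ref{thm:Z} finish the proof.
\end{proof}

\section{Examples and consequences}\label{sec:examples}

Having a summable system is an isomorphic property, so Theorem~\ref{thm:main} may be applied to any equivalent norm. A separable space has such a system as soon as one of its complemented subspaces has one. Our first aim is to show that non-trivial (Rademacher) type is enough. The extraction of subsequences below is a known argument on the Banach-Saks property (compare \cite{Rak82}), and we include it for completeness.

\begin{proposition}\label{prop:type}
Every infinite-dimensional separable Banach space $X$ of non-trivial type has a summable system.
\end{proposition}

\begin{proof}
Let $(x_n)$ be a seminormalized weakly null sequence in a space of type $t>1$. Some subsequence generates a spreading model. This model is unconditional and finitely representable in the space, so it has type $t$ (see \cite{BL84}). Hence, after passing to a subsequence, there is $C$ such that
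\[
\Bigl\|\sum_{n\in A}\pm x_n\Bigr\|\leq C|A|^{1/t}
\]
for all signs, whenever $|A|\leq\min A$. In an arbitrary finite set $A$, the elements in the positions $2^j,\dots,2^{j+1}-1$ form a set of this kind. Summing over $j$, we get the same estimate for all $A$, with a larger constant $C'$. So, for $\|f\|\leq1$, the $N$-th largest of the numbers $|f(x_n)|$ is at most $C'N^{1/t-1}$. Therefore $\sum|f(x_n)|^r<\infty$ for $r>t/(t-1)$.

Now, $X^*$ also has non-trivial type, and so neither $X$ nor $X^*$ contains $\ell_1$ (see \cite[Chapter~13]{DJT95}). By Rosenthal's theorem, $X$ contains a normalized weakly null basic sequence $(x_n)$. We may assume that bounded extensions $(x_n^*)$ of its coordinate functionals form a weakly Cauchy sequence. Then $e_n=x_{2n}$ and $e_n^*=x_{2n}^*-x_{2n+1}^*$ are seminormalized and weakly null, and $e_n^*(e_n)=1$. Apply the first paragraph to $(e_n)$, and then to the corresponding subsequence of $(e_n^*)$.
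\end{proof}

\begin{corollary}\label{cor:type}
Let $X$ be a separable real Banach space with an infinite-dimensional complemented subspace of non-trivial type. Then the norms with the BPBp-nu are dense in the set of all equivalent norms on $X$.
\end{corollary}

\begin{example}
The conclusion of Corollary~\ref{cor:type} holds for the following real spaces.
\begin{enumerate}
\item James's non-reflexive space of type $2$ (see \cite{Jam78}).
\item Every separable space with a complemented copy of $\ell_p$ for some $1<p<\infty$. This includes the compact operators and the trace class on $\ell_2$, the James space, the James tree space, $L_1(\ell_2)$ and $C([0,1],\ell_2)$. The last three have non-separable duals.
\item Every separable sequence space $E$ with continuous inclusions $\ell_p\subset E\subset\ell_q$ for some $1<p\leq q<\infty$, such as the Lorentz spaces $\ell_{p,1}$ and their canonical preduals.
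\end{enumerate}
\end{example}

\begin{proof}
Items (1) and (2) are particular cases of Corollary~\ref{cor:type}. In (3), the unit vectors and the coordinate functionals form a summable system.
\end{proof}

Our second consequence has no restriction on the space.

\begin{corollary}\label{cor:complemented}
Let $Y$ be a real Banach space, and let $\Gamma$ be an infinite set of cardinality at least the density character of $Y$. For every $\eps>0$ there is a $(1+\eps)$-equivalent norm on $Y\oplus_2\ell_2(\Gamma)$ which has the BPBp-nu, extends the norm of $Y$, and makes $Y$ a $1$-complemented subspace.
\end{corollary}

\begin{proof}
The unit vectors and the coordinate functionals of $\ell_2(\Gamma)$ form a summable system in $Y\oplus_2\ell_2(\Gamma)$. Apply Theorem~\ref{thm:main} with $P$ the canonical projection onto $Y$.
\end{proof}

So no property that passes to complemented subspaces, and fails for some Banach space, can be a consequence of the BPBp-nu. The BPBp-nu is inherited by $L$-summands and $M$-summands (see \cite{CDJM19}), but Corollary~\ref{cor:complemented} shows that it is not inherited by $1$-complemented subspaces. For instance, the spaces $\ell_1\oplus_1c_0$ and $\ell_1\oplus_\infty c_0$ of \cite{KLMR26} fail it, while their sums with $\ell_2$ acquire it after an arbitrarily small change of norm.

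We finish with the cases that our method leaves open. An infinite-dimensional space with the Dunford-Pettis property has no summable system, and neither does Tsirelson's space.

\begin{question}
Can every real Banach space be renormed to have the BPBp-nu? In particular, can $\ell_1\oplus c_0$ or Tsirelson's space?
\end{question}

Real scalars are essential in the proof of Proposition~\ref{prop:corner}, where the numerical radius at a corner is computed by maximizing a single real linear function on $D(X,u)$.

\begin{question}
Can every complex Banach space with a summable system be renormed to have the BPBp-nu?
\end{question}

\begin{thebibliography}{99}

\bibitem{Aco93} M.~D.~Acosta, \emph{Every real Banach space can be renormed to satisfy the denseness of numerical radius attaining operators}, Israel J. Math. \textbf{81} (1993), 273--280.

\bibitem{AAGM08} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'{\i}a and M.~Maestre, \emph{The Bishop-Phelps-Bollob\'as theorem for operators}, J. Funct. Anal. \textbf{254} (2008), 2780--2799.

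\bibitem{AGR14} A.~Avil\'es, A.~J.~Guirao and J.~Rodr\'{\i}guez, \emph{On the Bishop-Phelps-Bollob\'as property for numerical radius in $C(K)$ spaces}, J. Math. Anal. Appl. \textbf{419} (2014), 395--421.

\bibitem{BL84} B.~Beauzamy and J.-T.~Laprest\'e, \emph{Mod\`eles \'etal\'es des espaces de Banach}, Hermann, Paris, 1984.

\bibitem{CKMMR14} M.~Chica, V.~Kadets, M.~Mart\'{\i}n, S.~Moreno-Pulido and F.~Rambla-Barreno, \emph{Bishop-Phelps-Bollob\'as moduli of a Banach space}, J. Math. Anal. Appl. \textbf{412} (2014), 697--719.

\bibitem{CDJM19} Y.~S.~Choi, S.~Dantas, M.~Jung and M.~Mart\'{\i}n, \emph{The Bishop-Phelps-Bollob\'as property and absolute sums}, Mediterr. J. Math. \textbf{16} (2019), article 73.

\bibitem{DJT95} J.~Diestel, H.~Jarchow and A.~Tonge, \emph{Absolutely summing operators}, Cambridge University Press, 1995.

\bibitem{FMP03} C.~Finet, M.~Mart\'{\i}n and R.~Pay\'a, \emph{Numerical index and renorming}, Proc. Amer. Math. Soc. \textbf{131} (2003), 871--877.

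\bibitem{GK13} A.~J.~Guirao and O.~Kozhushkina, \emph{The Bishop-Phelps-Bollob\'as property for numerical radius in $\ell_1(\mathbb C)$}, Studia Math. \textbf{218} (2013), 41--54.

\bibitem{Jam78} R.~C.~James, \emph{Nonreflexive spaces of type 2}, Israel J. Math. \textbf{30} (1978), 1--13.

\bibitem{KV83} V.~A.~Kaimanovich and A.~M.~Vershik, \emph{Random walks on discrete groups: boundary and entropy}, Ann. Probab. \textbf{11} (1983), 457--490.

\bibitem{KLM14} S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n, \emph{On the Bishop-Phelps-Bollob\'as property for numerical radius}, Abstr. Appl. Anal. (2014), article 479208.

\bibitem{KLMM20} S.~K.~Kim, H.~J.~Lee, M.~Mart\'{\i}n and J.~Mer\'{\i}, \emph{On a second numerical index for Banach spaces}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{150} (2020), 1003--1051.

\bibitem{KLMR26} S.~K.~Kim, H.~J.~Lee, M.~Mart\'{\i}n and \'O.~Rold\'an, \emph{The Bishop-Phelps-Bollob\'as property for the numerical radius: a Zizler-type approach}, preprint (2026), arXiv:2604.06625.

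\bibitem{Lin63} J.~Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. \textbf{1} (1963), 139--148.

\bibitem{Par82} J.~R.~Partington, \emph{Norm attaining operators}, Israel J. Math. \textbf{43} (1982), 273--276.

\bibitem{Pay92} R.~Pay\'a, \emph{A counterexample on numerical radius attaining operators}, Israel J. Math. \textbf{79} (1992), 83--101.

\bibitem{Phe93} R.~R.~Phelps, \emph{Convex functions, monotone operators and differentiability}, second edition, Lecture Notes in Math. 1364, Springer, 1993.

\bibitem{Rak82} S.~A.~Rakov, \emph{Banach-Saks exponent of certain Banach spaces of sequences}, Math. Notes \textbf{32} (1982), 791--797.

\bibitem{Sch83} W.~Schachermayer, \emph{Norm attaining operators and renormings of Banach spaces}, Israel J. Math. \textbf{44} (1983), 201--212.

\end{thebibliography}

\end{document}
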